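\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf The exact range of the equivariant Mason inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Mason conjectured in 1972, and Adiprasito, Huh and Katz proved, that the numbers of independent sets of a matroid form a log-concave sequence. We determine when this inequality lifts to representations of the symmetry group. Let $V_k$ be the permutation representation on the independent sets of size $k$. For $k\le 4$ we prove that an explicit equivariant map embeds $V_{k-1}\otimes V_{k+1}$ in $V_k\otimes V_k$ for every matroid. For each $k\ge5$ we construct a graphic matroid on $4k$ elements for which no equivariant embedding exists. Moreover, for every $t\ge 1$ there are a simple planar graph and an integer $k$ such that some irreducible representation occurs in $V_{k-t}\otimes V_{k+t}$ and in none of the more balanced products. Thus Mason's inequality has no proof by injections, of sets or of complex vector spaces, that commute with automorphisms.

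\section{Introduction}\label{sec-intro}

Let $M$ be a matroid on a finite set $E$, and let $i_k$ be the number of its independent sets of size $k$. In 1972, Mason \cite{Mas72} conjectured that
\begin{equation}\label{eq-mason}
i_{k-1}\,i_{k+1}\le i_k^2\qquad\text{for all }k\ge1.
\end{equation}
Lenz \cite{Len13} proved this for realizable matroids, and Adiprasito, Huh and Katz \cite{AHK18} proved it in general. For stronger inequalities, see \cite{ALOV24,BH20}. Dowling \cite{Dow80} conjectured that \eqref{eq-mason} holds coefficientwise when each independent set is weighted by the product of variables attached to its elements. This was recently established by Ardila-Mantilla, Cristancho, Denham, Eur, Huh and Wang \cite{ACDEHW26}, and also by Cao, Chen, Li and Wu \cite{CCLW26}.

Another refinement takes symmetry into account. Suppose that a finite group $G$ acts on $E$ and preserves independence. Let $V_k=V_k(M)$ be the complex permutation representation of $G$ on the independent $k$-sets. For representations $V$ and $V'$, write $V\le V'$ if $V$ is isomorphic to a subrepresentation of $V'$.

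\begin{ques}\label{ques-main}
Is it true, for every matroid $M$ with an action of a finite group $G$, that
\begin{equation}\label{eq-equiv}
V_{k-1}\otimes V_{k+1}\le V_k\otimes V_k\,?
\end{equation}
\end{ques}

Property \eqref{eq-equiv} is the \emph{equivariant log-concavity} of Gedeon, Proudfoot and Young \cite{GPY17}, who conjectured it for Orlik--Solomon algebras. Matherne, Miyata, Proudfoot and Ramos \cite{MMPR23} extended their conjecture to reduced Orlik--Solomon algebras. We have not found Question \ref{ques-main} stated separately. Up to a twist by signs, however, it is what the latter conjecture predicts for free coextensions, the matroids through which \eqref{eq-mason} was first proved; see Subsection \ref{subsec-ext}.

Several results point towards an affirmative answer. For Boolean matroids \eqref{eq-equiv} follows from the theorem of Gottlieb \cite{Got66} and Kantor \cite{Kan72} on inclusion matrices. Gui and Xiong \cite{GX24} explained the equivariant log-concavity of polynomial rings and exterior algebras by equivariant hard Lefschetz theorems. S. Li proved the analogue of \eqref{eq-equiv} for the matchings of any graph \cite{Li23a} and for the independent sets of any claw-free graph \cite{Li23b}.

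In this paper we answer Question \ref{ques-main} for every $k$. Write $I+e$ for $I\cup\{e\}$ and $J-e$ for $J\setminus\{e\}$, and consider the $G$-equivariant linear map
\[
\Phi_k:V_{k-1}\otimes V_{k+1}\longrightarrow V_k\otimes V_k,\qquad
I\otimes J\longmapsto\sum_{\substack{e\in J\setminus I\\ I+e\text{ independent}}}(I+e)\otimes(J-e).
\]

\begin{thm}\label{thm-pos}
If $1\le k\le4$, then $\Phi_k$ is injective for every matroid. In particular, \eqref{eq-equiv} holds.
\end{thm}

The bound on $k$ is best possible, even if $\Phi_k$ is replaced by any other equivariant map.

\begin{thm}\label{thm-neg}
For every $k\ge5$ there are a series-parallel graph with $4k$ edges and a group of automorphisms of its cycle matroid for which \eqref{eq-equiv} fails.
\end{thm}

These graphs have multiple edges. The inequality also fails for simple graphs, with the group acting on the graph itself, and it can fail across an arbitrarily long interval.

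\begin{thm}\label{thm-gap}
For every $t\ge1$ there are a simple $2$-connected series-parallel graph, a group $G$ of automorphisms of this graph, a linear character $\chi$ of $G$ and an integer $k$ such that $\chi$ occurs in $V_i\otimes V_{2k-i}$ if and only if $i=k\pm t$.
\end{thm}

The rest of the paper has two parts. Section \ref{sec-tools} expresses \eqref{eq-equiv} in terms of Schur functions in two variables and reduces the study of $\Phi_k$ to partitions of a matroid into two independent sets. Section \ref{sec-main} proves the three theorems and then treats the version twisted by signs.

\section{Schur expansions and partitions into independent sets}\label{sec-tools}

We follow Oxley \cite{Oxl11} for matroid terminology. Let $N$ be a matroid on $E$ with rank function $r$. Its dual is $N^*$, with rank function $r^*$. A set $X$ is independent in $N$ exactly when $E\setminus X$ spans $N^*$, and it is a circuit of $N$ exactly when $E\setminus X$ is a hyperplane of $N^*$. The \emph{nullity} of $X$ is $|X|-r(X)$. A \emph{triangle} is a circuit with three elements. We call a graph \emph{series-parallel} if it has no $K_4$ minor.

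Let $G$ act on $M$, and let $\chi$ be an irreducible character of $G$. Denote the multiplicity of $\chi$ in $V_i\otimes V_j$ by $m_\chi(i,j)$, and put
\[
F_\chi(x,y)=\sum_{i,j\ge0}m_\chi(i,j)\,x^iy^j .
\]
This polynomial is symmetric, so it can be expanded in the Schur polynomials
\[
s_{(a,b)}(x,y)=x^ay^b+x^{a-1}y^{b+1}+\cdots+x^by^a\qquad(a\ge b\ge0).
\]

\begin{lem}\label{lem-schur}
The inequality \eqref{eq-equiv} holds if and only if the coefficient of $s_{(k,k)}$ in $F_\chi$ is nonnegative for every irreducible character $\chi$.
\end{lem}

\begin{proof}
That coefficient is $m_\chi(k,k)-m_\chi(k-1,k+1)$.
\end{proof}

For the trivial group, Lemma \ref{lem-schur} is the Schur-positivity criterion for log-concavity of Li, Li, Yang and Zhang \cite{LLYZ25}. We shall compute $F_\chi$ only for linear characters, using the following consequence of Frobenius reciprocity.

\begin{lem}\label{lem-orbit}
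The multiplicity of a linear character $\chi$ in a permutation representation is the number of orbits whose point stabilizers lie in $\ker\chi$.
\end{lem}

Next we sort pairs of independent sets by their intersection and union. This is the decomposition behind Dowling's conjecture; for graphs it is used in \cite{Li23b,LLYZ25}. For a matroid $N$ on $E$, let
\[
\cP_i(N)=\{I\subseteq E:\ |I|=i,\text{ and both }I\text{ and }E\setminus I\text{ are independent}\}.
\]
Let $W_i(N)$ be the complex vector space with basis $\cP_i(N)$, and define
\[
U_N:W_i(N)\longrightarrow W_{i+1}(N),\qquad
I\longmapsto\sum_{\substack{e\notin I\\ I+e\text{ independent}}}(I+e).
\]

\begin{lem}\label{lem-decomp}
The map $\Phi_k$ is a direct sum of maps $U_N:W_{j-1}(N)\to W_j(N)$, where $1\le j\le k$ and $N$ is a minor of $M$ with $2j$ elements.
\end{lem}

\begin{proof}
The map $\Phi_k$ preserves the intersection $A=I\cap J$ and the symmetric difference $D=I\triangle J$. Fix $A$ and $D$, and put $j=k-|A|$ and $N=(M/A)|D$. Then $|D|=2j$, and $j\ge1$ for every pair in the domain. The rule $(I,J)\mapsto I\setminus A$ identifies the pairs of sizes $(k-1,k+1)$ having these $A$ and $D$ with $\cP_{j-1}(N)$. It identifies the pairs of sizes $(k,k)$ with $\cP_j(N)$. Under these identifications $\Phi_k$ becomes $U_N$.
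\end{proof}

To study $U_N$ we need two classical facts about all subsets of a set $E$ of size $2j$. For a function $f$ on the $(j-1)$-subsets of $E$, define a function on the $j$-subsets by
\[
f^+(J)=\sum_{e\in J}f(J-e).
\]
A \emph{pairing} of $E$ is a partition into pairs $\{a_1,b_1\},\dots,\{a_j,b_j\}$. A \emph{transversal} of the pairing is a set $J$ with exactly one element from each pair. Its \emph{sign} is $\epsilon(J)=(-1)^{|J\cap\{b_1,\dots,b_j\}|}$.

\begin{lem}\label{lem-boolean}
Let $|E|=2j$, and let $f$ be a complex function on the $(j-1)$-subsets of $E$.
\begin{itemize}
\item[\textup{(a)}] If $f^+=0$, then $f=0$.
\item[\textup{(b)}] For every pairing of $E$ we have $\sum_J\epsilon(J)f^+(J)=0$, where $J$ runs over the transversals.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is a case of the theorem in \cite{Got66,Kan72}. To see it directly, put $f^-(K)=\sum_{e\notin K}f(K+e)$ for $|K|=j-2$. Expanding the Hermitian norms gives $\|f^+\|^2=\|f^-\|^2+2\|f\|^2$.

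For (b), note that a $(j-1)$-set lies either in no transversal or in exactly two, and these two have opposite signs.
\end{proof}

Finally, we recall the matroid partition theorem of Edmonds and Nash-Williams; see \cite[Section 11.3]{Oxl11}.

\begin{thm}\label{thm-partition}
Let $K_1,\dots,K_m$ be matroids on a set $D$, with rank functions $\rho_1,\dots,\rho_m$. Then $D$ is a disjoint union of sets $D_1,\dots,D_m$ with $D_s$ independent in $K_s$ if and only if $|A|\le\sum_s\rho_s(A)$ for all $A\subseteq D$.
\end{thm}

\section{Equivariant log-concavity of independent sets}\label{sec-main}

\subsection{Injectivity for $k\le4$}

By Lemma \ref{lem-decomp}, Theorem \ref{thm-pos} follows from the next result.

\begin{thm}\label{thm-U}
Let $N$ be a matroid on a set $E$ with $2j$ elements, where $1\le j\le4$. Then $U_N:W_{j-1}(N)\to W_j(N)$ is injective.
\end{thm}

Here is the plan. If $f$ lies in the kernel, then $f^+$ is supported on dependent sets. We first remove the configurations that produce many small dependent sets. We then choose pairings with very few dependent transversals, so that Lemma \ref{lem-boolean} determines $f^+$ and hence $f$.

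\begin{proof}
Suppose that the theorem fails, and take a counterexample with $j$ minimal. Let $f\ne0$ lie in the kernel. We regard $f$ as a function on all $(j-1)$-subsets of $E$ that vanishes outside $\cP_{j-1}(N)$, and we put $g=f^+$.

By assumption $g$ vanishes on $\cP_j(N)$. If $E\setminus J$ is dependent, then no subset of $J$ lies in $\cP_{j-1}(N)$, so again $g(J)=0$. Hence
\begin{equation}\label{eq-support}
g(J)\ne0\quad\Longrightarrow\quad J\text{ is dependent and }E\setminus J\text{ is independent}.
\end{equation}

\medskip
\noindent\textbf{Step 1: first reductions, and the cases $j\le3$}

Since $\cP_{j-1}(N)\neq\emptyset$, the matroid $N$ is loopless and has rank at least $j+1$. Truncating to rank $j+1$ changes neither $\cP_{j-1}(N)$ nor $\cP_j(N)$ nor the map between them. We may therefore assume that $r(E)=j+1$. Every member of $\cP_{j-1}(N)$ is then the complement of a basis of $N$, that is, a basis of $N^*$.

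We claim that
\begin{equation}\label{eq-sparse}
|X|<2r(X)\qquad\text{for every nonempty }X\subseteq E.
\end{equation}
Suppose that $|X|\ge2c$, where $c=r(X)\ge1$. For any $I\in\cP_i(N)$, both $X\cap I$ and $X\setminus I$ are independent, so both are bases of $N|X$. Thus $|X|=2c$ and $c\le j-1$, and $I\mapsto(I\cap X,I\setminus X)$ is a bijection
\[
\cP_i(N)\longrightarrow\cP_c(N|X)\times\cP_{i-c}(N/X).
\]
Adding an element of $X$ to $I$ makes it dependent, so $U_N=\mathrm{id}\otimes U_{N/X}$. The matroid $N/X$ has $2(j-c)$ elements. By the minimality of $j$, the map $U_N$ is injective on $W_{j-1}(N)$. This contradiction proves \eqref{eq-sparse}.

It follows from \eqref{eq-sparse} that $N$ is simple and that two triangles share at most one element. Among any three triangles, each therefore has an element outside the other two. Deleting these three elements does not lower the rank of the union, so
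\begin{equation}\label{eq-three}
\text{the union of three distinct triangles has nullity at least }3.
\end{equation}

Moreover, $N$ has no coloop. Indeed, a coloop $z$ lies in no member of $\cP_{j-1}(N)$. For every $I\in\cP_{j-1}(N)$ the set $I+z$ would be independent, and we would get $f(I)=g(I+z)=0$.

If $j\le2$, then the simple matroid $N$ has no dependent $j$-set. So $g=0$, which contradicts Lemma \ref{lem-boolean}(a).

Let $j=3$. Then $E$ has nullity $2$, so there are at most two triangles by \eqref{eq-three}. Choose $T$ with $g(T)\ne0$. By \eqref{eq-support}, $T$ is a triangle and $E\setminus T$ is independent. A second triangle $T'$, if there is one, therefore meets $T$ in exactly one element $e$. Pair the elements of $T$ with those of $E\setminus T$, pairing $e$ with an element of $T'$ if $T'$ exists. Then $T$ is the only dependent transversal, and Lemma \ref{lem-boolean}(b) gives $g(T)=0$, a contradiction.

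From now on $j=4$. Thus $|E|=8$ and $r(E)=5$, and $N^*$ is a loopless matroid of rank $3$.

\medskip
\noindent\textbf{Step 2: every parallel class of $N^*$ has at most two elements}

Let $p$ and $p'$ be parallel in $N^*$, and let $\tau$ be their transposition, which is an automorphism of $N$. We first show that $\tau f=f$.

The function $\tilde f=f-\tau f$ lies in the kernel of $U_N$. It vanishes on every set containing both or neither of $p$ and $p'$. Put $E'=E\setminus\{p,p'\}$, and define $h(X)=\tilde f(X+p)$ for the $2$-subsets $X$ of $E'$. Since $E'$ is a hyperplane of $N$, for every $X\subseteq E'$ the three sets $X$, $X+p$ and $X+p'$ are all independent or all dependent. Hence $h$ is supported on $\cP_2(N|E')$, and for $X\in\cP_3(N|E')$ we have
\[
h^+(X)=\tilde f^{\,+}(X+p)=0 .
\]
The case $j=3$ gives $h=0$. Therefore $\tilde f=0$.

Now suppose that three distinct elements $p,p',p''$ are parallel in $N^*$. Let $I\in\cP_3(N)$. As a basis of $N^*$, the set $I$ contains at most one of them. Also $E\setminus I$ spans $N^*$.

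Suppose first that $I$ contains one of the three, say $p$. The complement of $I+p'$ still contains $p''$, so it spans $N^*$. Thus $I+p'$ is independent in $N$, and
\[
0=g(I+p')=f(I)+f(I-p+p')=2f(I).
\]
So $f$ vanishes on all sets that meet $\{p,p',p''\}$.

If $I$ contains none of the three, then $I+p$ is independent for the same reason, and $0=g(I+p)=f(I)$. Hence $f=0$, a contradiction.

\medskip
\noindent\textbf{Step 3: $g$ vanishes on circuits with four elements}

Suppose that $D$ is such a circuit and that $g(D)\ne0$. Then $C=E\setminus D$ is a flat of rank $2$ in $N^*$, and $D$ spans $N^*$ by \eqref{eq-support}. The set $C$ is a union of at least two parallel classes of $N^*$. In this step $X$ ranges over these classes.

We claim that there is a bijection $\sigma:C\to D$ such that
\begin{equation}\label{eq-sigma}
X\cup\bigl(D\setminus\sigma(X)\bigr)\text{ spans }N^*\qquad\text{for every }X.
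\end{equation}
Let $K_X$ be the matroid on $D$ whose independent sets are the sets $A$ such that $|A|\le|X|$ and $X\cup(D\setminus A)$ spans $N^*$. It is a truncation of the dual of $(N^*/X)|D$, so its rank function is
\[
\rho_X(A)=\min\bigl\{|X|,\ |A|-3+r^*\bigl(X\cup(D\setminus A)\bigr)\bigr\}.
\]
We check that $|A|\le\sum_X\rho_X(A)$ for each nonempty $A\subseteq D$.
\begin{itemize}
\item[(1)] If $|A|\ge3$, the second entry in the minimum equals $2$. By Step 2 we have $\rho_X(A)=|X|$, so the sum is $4$.
\item[(2)] If $|A|=2$, then $\rho_X(A)\ge1$ for every $X$, and there are at least two classes.
\item[(3)] If $|A|=1$, then $r^*(D\setminus A)\ge2$ by Step 2. Suppose that every $\rho_X(A)$ is zero. Then the closure of $D\setminus A$ in $N^*$ is a flat of rank $2$ containing $C$, so it equals $C$. This is impossible, since $D\cap C=\emptyset$.
\end{itemize}
By Theorem \ref{thm-partition}, $D$ is a disjoint union of sets $D_X$ independent in $K_X$. Since $|D_X|\le|X|$ and $|D|=|C|$, we have $|D_X|=|X|$ for all $X$. Any bijection $\sigma$ with $\sigma(X)=D_X$ satisfies \eqref{eq-sigma}.

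Pair each $c\in C$ with $\sigma(c)$. The complement of a transversal $J\ne D$ has the form $Y\cup(D\setminus\sigma(Y))$ with $Y\subsetneq C$. This set spans $N^*$ in each of the following three cases.
\begin{itemize}
\item[(i)] If $Y=\emptyset$, it is $D$.
\item[(ii)] If $r^*(Y)=1$, then $Y$ lies in one class $X$, and \eqref{eq-sigma} applies.
\item[(iii)] If $r^*(Y)=2$, then $Y$ spans the hyperplane $C$, and $D\setminus\sigma(Y)$ contains an element outside $C$.
\end{itemize}
So $D$ is the only transversal that is dependent in $N$. Lemma \ref{lem-boolean}(b) now gives $g(D)=0$, a contradiction.

\medskip
\noindent\textbf{Step 4: eliminating the triangles}

By Step 3, $g$ is supported on sets $T+x$, where $T$ is a triangle and $x\notin T$.

Suppose that there are three distinct triangles. Since $N$ has no coloop, every proper subset of $E$ has nullity at most $2$. By \eqref{eq-three}, the three triangles cover all eight elements. Hence two of them meet, and the third, say $T$, is disjoint from both. As $r(T)+r(E\setminus T)\le2+3=r(E)$, we have $N=N|T\oplus N|(E\setminus T)$. Each $I\in\cP_3(N)$ is the complement of a basis, so it has exactly one element in $T$. Put $I_0=I\setminus T$. For any distinct $u,v\in T$ the set $I_0+u+v$ is independent, and therefore
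\[
0=g(I_0+u+v)=f(I_0+u)+f(I_0+v).
\]
These three equations force $f(I)=0$. Hence $f=0$, a contradiction. So there are at most two triangles.

Let $T$ be a triangle, and let $x,y\notin T$ be distinct. Pair $x$ with $y$, and pair the elements of $T$ with the remaining three elements. The transversals containing $T$ are $T+x$ and $T+y$, and they have opposite signs. By Lemma \ref{lem-boolean}(b),
\begin{equation}\label{eq-const}
g(T+x)=g(T+y),
\end{equation}
provided that the other triangle, if there is one, contains one of the four pairs. Two cases remain.

\smallskip
\emph{Case 1: no two triangles are disjoint.} If there is a second triangle $T'$, it meets $T$ in one element $e$. Either $T'$ contains $\{x,y\}$, or we can pair $e$ with an element of $T'\setminus\{e,x,y\}$. So \eqref{eq-const} holds for all $x$ and $y$, and $g$ takes a constant value $c_T$ on the sets $T+x$.

A $4$-set contains at most one triangle. Hence $g=\bigl(\sum_Tc_T\delta_T\bigr)^+$, where $\delta_T$ is the function equal to $1$ at $T$ and to $0$ at every other $3$-set. Lemma \ref{lem-boolean}(a) gives $f=\sum_Tc_T\delta_T$. Since $f$ vanishes on triangles, $f=0$.

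\smallskip
\emph{Case 2: there are two disjoint triangles $T$ and $T'$.} Let $Z=E\setminus(T\cup T')$. By \eqref{eq-const}, $g(T+x)$ is constant for $x\in T'$. For $z\in Z$ the complement of $T+z$ contains $T'$, so $g(T+z)=0$ by \eqref{eq-support}. The same statements hold with $T$ and $T'$ interchanged. Thus $g$ is invariant under all permutations of $E$ that preserve each of $T$, $T'$ and $Z$. By Lemma \ref{lem-boolean}(a), so is $f$.

Say that a set has \emph{type} $abc$ if it has $a$ elements in $T$, $b$ in $T'$ and $c$ in $Z$, and let $f_{abc}$ be the value of $f$ on sets of this type. Every member of $\cP_3(N)$ meets both triangles, so only $f_{111}$, $f_{210}$ and $f_{120}$ can be nonzero. Sets of types $112$, $211$ and $121$ contain no triangle, so $g$ vanishes on them. This gives
\[
2f_{111}=0,\qquad 2f_{111}+f_{210}=0,\qquad 2f_{111}+f_{120}=0 .
\]
Again $f=0$.

Both cases contradict the choice of $f$, and the theorem follows.
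\end{proof}

\subsection{Counterexamples for $k\ge5$}

All our examples come from graphs in which two vertices are joined by several internally disjoint paths. The circuits of such a graph are the unions of two of these paths. So a set of edges is independent exactly when it contains at most one entire path.

Let $\Theta$ be the graph of this kind formed by one edge $e$ and three paths $P_1,P_2,P_3$ of length $3$; see Figure \ref{fig-theta}. The group $H=S_3\wr S_3$ acts on its ten edges by permuting the edges within each $P_s$ and permuting the three paths. This action preserves the cycle matroid, which we also denote by $\Theta$. For $h\in H$, let $\chi(h)$ be the sign of the induced permutation of $P_1,P_2,P_3$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill (0,0) circle (0.5ex);
\fill (6,0) circle (0.5ex);
\foreach \y/\s in {1.6/1,0.8/2,0/3}{
  \draw (0,0)--(2,\y)--(4,\y)--(6,0);
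  \fill (2,\y) circle (0.5ex);
  \fill (4,\y) circle (0.5ex);
  \node[above] at (3,\y) {\footnotesize $P_{\s}$};}
\draw (0,0) to[bend right=25] node[below] {\footnotesize $e$} (6,0);
\end{tikzpicture}
\caption{The graph $\Theta$}\label{fig-theta}
\end{figure}

\begin{prop}\label{prop-theta}
The character $\chi$ occurs once in $W_4(\Theta)$ and does not occur in $W_5(\Theta)$.
\end{prop}

\begin{proof}
Let $(I,J)$ be a partition of the edges into two forests, and put $a_s=|I\cap P_s|$. The orbit of $I$ is determined by the multiset $\{a_1,a_2,a_3\}$ and by whether $e\in I$. The stabilizer of $I$ lies in $\ker\chi$ exactly when $a_1,a_2,a_3$ are distinct. In that case there are three possibilities.
\begin{itemize}
\item[(1)] The values are $0,1,2$. Then $J$ contains one of the paths $P_s$, so $e\in I$ and $|I|=4$.
\item[(2)] The values are $1,2,3$. Then $I$ contains one of the paths $P_s$, so $e\in J$ and $|I|=6$.
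\item[(3)] The values include both $0$ and $3$. Then $e$ can belong to neither forest, so this case does not occur.
\end{itemize}
Each of (1) and (2) gives exactly one orbit. The result follows from Lemma \ref{lem-orbit}.
\end{proof}

Proposition \ref{prop-theta} concerns only one summand in Lemma \ref{lem-decomp}, and the other summands could supply the missing copy of $\chi$. We prevent this by doubling every edge.

\begin{proof}[Proof of Theorem \ref{thm-neg}]
Let $N$ be the direct sum of $\Theta$ and $k-5$ pairs of parallel edges, with $H$ acting trivially on the new edges. Its ground set $E_0$ has $2k$ elements. A partition into two forests splits each new pair in one of two ways. By Proposition \ref{prop-theta}, $\chi$ has multiplicity $2^{k-5}$ in $W_{k-1}(N)$ and multiplicity $0$ in $W_k(N)$.

Obtain $M$ from $N$ by replacing each edge $a$ with two parallel edges $(a,1)$ and $(a,-1)$. Then $M$ is the cycle matroid of a series-parallel graph with $4k$ edges. The group $G=\{\pm1\}^{E_0}\rtimes H$ acts on $M$: the subgroup $H$ acts on first coordinates, and the factor indexed by $a$ interchanges the two copies of $a$. Define a linear character of $G$ by
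\[
\psi\bigl((\eta_a)_{a\in E_0},h\bigr)=\chi(h)\prod_{a\in E_0}\eta_a .
\]

Let $I$ and $J$ be independent sets of $M$ with $|I|+|J|=2k$. If $I\cup J$ contains neither copy of some $a\in E_0$, then interchanging these copies fixes $(I,J)$ and has $\psi$-value $-1$. By Lemma \ref{lem-orbit}, the orbit of such a pair contributes nothing to the multiplicity of $\psi$.

Otherwise, since $|E_0|=2k$, the sets $I$ and $J$ are disjoint and their union contains exactly one copy of each $a$. The $G$-orbits of these pairs correspond to the $H$-orbits on $\cP_{|I|}(N)$. Each orbit has a representative with $I\cup J=E_0\times\{1\}$. Its stabilizer in $G$ is the stabilizer in $H$ of the corresponding member of $\cP_{|I|}(N)$. Hence $m_\psi(i,2k-i)$ is the multiplicity of $\chi$ in $W_i(N)$.

The coefficient of $s_{(k,k)}$ in $F_\psi$ is therefore $-2^{k-5}$, and \eqref{eq-equiv} fails by Lemma \ref{lem-schur}.
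\end{proof}

For Theorem \ref{thm-gap} we use so many paths that the whole polynomial $F_\chi$ can be written down.

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Put $a=2$ and $b=2t+2$. For $\ell\in\{a,b\}$ let $n_\ell=(2^\ell-1)^2+1$. Join two vertices $u$ and $v$ by $n_a$ paths of length $a$ and $n_b$ paths of length $b$, all internally disjoint. This graph is simple, $2$-connected and series-parallel. The group $G=S_{n_a}\times S_{n_b}$ acts on it by permuting paths of equal length. In this proof let $\chi$ be the product of the two sign characters.

Number the edges of each path from $u$ to $v$, and write $[\ell]=\{1,\dots,\ell\}$. A pair $(I,J)$ of forests assigns to each path of length $\ell$ a \emph{state} $(S,T)$, where $S,T\subseteq[\ell]$ record its edges in $I$ and in $J$. Call the state \emph{ordinary} if $S\ne[\ell]$ and $T\ne[\ell]$. There are $n_\ell-1$ ordinary states.

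The stabilizer of $(I,J)$ lies in $\ker\chi$ exactly when paths of equal length have distinct states. Suppose that this holds. Then some path of each length has a state that is not ordinary. On the other hand, at most one path is contained in $I$, and at most one is contained in $J$. Consequently there are exactly two non-ordinary paths, one of each length. One is contained in $I$ but not in $J$, and the other is contained in $J$ but not in $I$. Every ordinary state then occurs exactly once. Conversely, every such collection of states defines one orbit of pairs of forests.

Put
\[
p_\ell(x,y)=x^\ell\bigl((1+y)^\ell-y^\ell\bigr),\qquad
c=\sum_{\ell\in\{a,b\}}\ell\,(2^{\ell-1}-1)(2^\ell-1).
\]
Here $p_\ell$ enumerates the states with $S=[\ell]\ne T$, and $c$ is the sum of $|S|$, or equally of $|T|$, over all ordinary states of both lengths. By Lemma \ref{lem-orbit},
\[
F_\chi(x,y)=(xy)^c\bigl(p_a(x,y)\,p_b(y,x)+p_b(x,y)\,p_a(y,x)\bigr).
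\]
Let $k=c+t+2$. The homogeneous part of $F_\chi$ of lowest degree is
\[
(xy)^c(x^ay^b+x^by^a)=x^{k-t}y^{k+t}+x^{k+t}y^{k-t},
\]
which proves the theorem.
\end{proof}

\subsection{The version twisted by signs}\label{subsec-ext}

Let $\Lambda(M)=\bigoplus_k\Lambda_k$ be the quotient of the complex exterior algebra on generators $\xi_e$ $(e\in E)$ by the monomials indexed by dependent sets. It has a basis of monomials $\xi_I$ indexed by independent sets, which $G$ permutes up to sign.

This algebra is the reduced Orlik--Solomon algebra of the free coextension of $M$. Indeed, let $0$ be the new element of the coextension, and let $\omega_e$ be the Orlik--Solomon generators. For each circuit $C$ of $M$, the set $C+0$ is a circuit of the coextension, and it gives the relation $\prod_{e\in C}(\omega_e-\omega_0)=0$. So $\xi_e\mapsto\omega_e-\omega_0$ defines an equivariant surjection from $\Lambda(M)$ onto the reduced algebra. The dimensions agree by Brylawski's description of the broken-circuit complex of the free coextension \cite{Bry77}.

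The signs do not change the answer to Question \ref{ques-main}.

\begin{prop}
The inequality $\Lambda_{k-1}\otimes\Lambda_{k+1}\le\Lambda_k\otimes\Lambda_k$ holds for all matroids with a finite group action if and only if $k\le4$.
\end{prop}

\begin{proof}
Let $A=I\cap J$ and $D=I\triangle J$. The stabilizer of $(I,J)$ acts on $\xi_I\otimes\xi_J$ by the sign $\sgn_D$ of its action on $D$, since the sign on $A$ appears twice. Hence
\[
\Lambda_i\otimes\Lambda_{2k-i}\cong\bigoplus_{(A,D)}\operatorname{Ind}_{G_{A,D}}^{G}\Bigl(W_{i-|A|}\bigl((M/A)|D\bigr)\otimes\sgn_D\Bigr).
\]
The sum is over orbit representatives of pairs of disjoint sets with $A$ independent and $2|A|+|D|=2k$, and $G_{A,D}$ is the stabilizer of such a pair. For $k\le4$, Theorem \ref{thm-U} embeds each summand for $i=k-1$ in the corresponding summand for $i=k$.

For $k\ge5$, take $M$ and $G$ from the proof of Theorem \ref{thm-neg}, and multiply $\psi$ by the sign of the action of $h$ on $E_0$. Pairs that miss both copies of an edge still contribute nothing. On the stabilizers of the remaining pairs, the new factor agrees with $\sgn_D$. So the resulting character has multiplicity $2^{k-5}$ in $\Lambda_{k-1}\otimes\Lambda_{k+1}$ and multiplicity $0$ in $\Lambda_k\otimes\Lambda_k$.
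\end{proof}

\end{document}
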